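\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\inte}{\operatorname{int}}

\title{Pointwise smooth sets and their points of prescribed density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nicolau and Seco proved that a nontrivial smooth set in $\R^n$ takes
every intermediate density on a set of Hausdorff dimension $n$. We show
that uniform smoothness can be replaced by pointwise smoothness outside
a set of $\sigma$-finite $\HH^{n-1}$ measure, provided that the jump
points do not account for the whole perimeter. We also determine, for
each modulus of smoothness, exactly which Hausdorff measures must be
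positive on the set of points of a given density. Both results are sharp.
\end{abstract}

\section{Introduction}

A measurable set has density $0$ or $1$ at almost every point, and a
given intermediate value need not be taken at all. This paper is about
conditions which force every intermediate value to be taken on a large set.

Cubes have sides parallel to the axes and are closed unless otherwise
stated. We write $l(Q)$ for the sidelength of $Q$ and $Q(x,h)$ for the
cube with center $x$ and sidelength $h$. Two cubes of equal size are
\emph{consecutive} if their intersection is a common face. For a
measurable set $A\subset\R^n$ put $D(Q)=|A\cap Q|/|Q|$ and
\[
E(A,\alpha)=\Big\{x\in\R^n:\lim_{h\to0}D(Q(x,h))=\alpha\Big\}.
\]
We call $A$ \emph{nontrivial} if both $A$ and its complement have
positive measure, and \emph{smooth} if $D(Q)-D(Q')\to0$ as $l(Q)\to0$,
uniformly over all pairs of consecutive cubes.

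Hungerford \cite{Hu} introduced smooth sets on the line and showed that
the boundary of a nontrivial one has dimension $1$. For examples see
\cite{Hu,AAN}, which build on work of Kahane \cite{Ka}. Nicolau and Seco
\cite[Theorem 1]{NS} proved that $\dim E(A,\alpha)=n$ for every
nontrivial smooth set $A\subset\R^n$ and every $0<\alpha<1$. We know of
no later improvement of this theorem. Related dimension estimates for
Bloch and Zygmund functions are due to Makarov \cite{Ma1}, Rohde
\cite{Ro}, and Donaire, Llorente and Nicolau \cite{DLN}. All of them rest
on a uniform smoothness assumption. Our first aim is to remove the
uniformity and to find how large an exceptional set can be allowed.

For $K\ge2$ let $\Delta_K(x,h)$ be the supremum of $|D(Q)-D(Q')|$ over the
consecutive cubes of sidelength $h$ contained in $Q(x,Kh)$. We say that
$A$ is \emph{smooth at $x$} if $\Delta_K(x,h)\to0$ as $h\to0$ for every
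$K$, and we denote by $N(A)$ the set of points where this fails. Let
$J(A)$ be the set of \emph{jump points}, that is, the points $x$ for which
$(A-x)/h$ converges locally in measure, as $h\to0$, to a half-space whose
boundary contains the origin. Let $\partial_*A$ be the set of points where
$A$ has neither density $0$ nor density $1$. Then
$J(A)\subset N(A)\subset\partial_*A$. Finally, $P(A;\Omega)\in[0,\infty]$
is the perimeter of $A$ in an open set $\Omega$. One always has
$\HH^{n-1}(J(A)\cap\Omega)\le P(A;\Omega)$. Our main result is the
following.

\begin{theorem}\label{th1}
Let $A\subset\R^n$ be measurable and let $\Omega$ be open. Assume that
$N(A)\cap\Omega$ has $\sigma$-finite $\HH^{n-1}$ measure and that
\begin{equation}\label{jump}
\HH^{n-1}(J(A)\cap\Omega)<P(A;\Omega).
\end{equation}
Then $E(A,\alpha)\cap\Omega$ has Hausdorff dimension $n$ for every
$0<\alpha<1$.
\end{theorem}

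\begin{corollary}\label{cor1}
Let $A\subset\R^n$ be measurable and let $0<\alpha<1$.
\begin{description}
\item[(a)] If $A$ is nontrivial and smooth at $\HH^{n-1}$-almost every
point, then $\dim E(A,\alpha)=n$.
\item[(b)] If $\HH^{n-1}(N(A)\cap\Omega)<\infty$, then
$\dim (E(A,\alpha)\cap\Omega)=n$ if and only if $P(A;\Omega)=\infty$.
\end{description}
\end{corollary}

A half-space shows that \eqref{jump} cannot be omitted. The
$\sigma$-finiteness cannot be replaced by the vanishing of any smaller
Hausdorff measure (Proposition \ref{prop3}). Theorem \ref{th1} also
contains Federer's criterion \cite[4.5.11]{Fe}, which says that
$\HH^{n-1}(\partial_*A\cap\Omega)<\infty$ implies $P(A;\Omega)<\infty$.
Note that smoothness at $x$ involves all the consecutive cubes near $x$.
The weaker centered condition of Zygmund \cite{Zy}, which on the line
compares only the two intervals with endpoint $x$, is not treated here.

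Section 2 is devoted to Theorem \ref{th1}. We first find a cube in which
the density oscillates little, except on a family of subcubes of small
$(n-1)$-dimensional content. This step is close in spirit to Lahti's proof
of Federer's criterion \cite{La}, where one also removes a set of small
perimeter and passes to a nested sequence of balls. We then construct a
measure on $E(A,\alpha)$ by letting the density move away from $\alpha$
and forcing it to return. That scheme comes from \cite{Hu,Ro,NS}. Here the
stopping rule is adapted to the oscillation on each individual cube, and
the first phase is timed by a sum of squares.

Our second aim is to replace dimension by the exact scale of Hausdorff
measures. A \emph{modulus} is a nondecreasing function
$\omega:(0,1]\to(0,\infty)$ such that $\omega(0^+)=0$ and $\omega(t)/t$ is
nonincreasing. The set $A$ is \emph{$\omega$-smooth} if
$|D(Q)-D(Q')|\le\omega(l(Q))$ for all consecutive cubes of sidelength at
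most $1$. Let $N_\omega(A)$ be the set of points $x$ such that
$\limsup_{h\to0}\Delta_K(x,h)/\omega(h)=\infty$ for some $K$. It contains
$N(A)$, and it is empty if $A$ is $\omega$-smooth. Put
\[
s(t)=\int_t^1\frac{\omega(u)^2}{u}\,du .
\]
Nontrivial $\omega$-smooth sets can exist only if $s(0^+)=\infty$
(Remark \ref{rem1}). A \emph{gauge} is a positive nondecreasing function
$\varphi$ with $\varphi(0^+)=0$, and $\HH^\varphi$ is the corresponding
Hausdorff measure. The relevant condition is
\begin{equation}\label{gauge}
\lim_{t\to0}\frac{\log(\varphi(t)/t^n)}{s(t)}=+\infty .
\end{equation}

\begin{theorem}\label{th2}
Let $\omega$ be a modulus with $s(0^+)=\infty$.
\begin{description}
\item[(a)] Let $A$ be measurable and let $\Omega$ be open. Assume that
$N_\omega(A)\cap\Omega$ has $\sigma$-finite $\HH^{n-1}$ measure and that
\eqref{jump} holds. If $\varphi$ satisfies \eqref{gauge} and $0<\alpha<1$,
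then $E(A,\alpha)\cap\Omega$ does not have $\sigma$-finite $\HH^\varphi$
measure.
\item[(b)] There is a nontrivial $\omega$-smooth set $A\subset\R^n$ such
that $\bigcup_{0<\alpha<1}E(A,\alpha)$ has zero $\HH^\varphi$ measure for
every gauge $\varphi$ which does not satisfy \eqref{gauge}.
\end{description}
\end{theorem}

Since a nontrivial $\omega$-smooth set has positive perimeter and no jump
points, the two parts give a characterization.

\begin{corollary}\label{cor2}
Let $\omega$ be a modulus with $s(0^+)=\infty$, let $\varphi$ be a gauge
and let $0<\alpha<1$. Then $\HH^\varphi(E(A,\alpha))>0$ for every
nontrivial $\omega$-smooth set $A\subset\R^n$ if and only if
\eqref{gauge} holds.
\end{corollary}

As $s(t)=o(\log(1/t))$, all the gauges $t^{n-\varepsilon}$ satisfy
\eqref{gauge}, but so do much smaller ones. For instance, if
$\omega(t)=(\log(e/t))^{-1/2}$, then a gauge $t^n(\log(e/t))^{p(t)}$
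satisfies \eqref{gauge} exactly when $p(t)\to\infty$. The closest results
of this kind that we know are Makarov's sharp gauge for the sets of
positive mass of a Zygmund measure \cite{Ma2}, and the gauge estimates of
Kakaroumpas and Soler i Gibert \cite{KS} for level sets of series of
iterates of Blaschke products. Theorem \ref{th2} is proved in Section 3.

\section{Proof of Theorem \ref{th1}}

\subsection{Preliminary results}

Throughout this section $A$ and $\alpha\in(0,1)$ are fixed,
$\beta=\min\{\alpha,1-\alpha\}$, and $C$ denotes constants depending only
on $n$. The \emph{dyadic subcubes} of a cube $R$ are those obtained from it
by repeated bisection. Those of generation $k\ge0$ have sidelength
$2^{-k}l(R)$. For a cube $T$ we put
\[
X(T)=D(T)-\alpha,\qquad j(T)=\max|D(T')-D(T)|,
\]
where $T'$ runs over the $2^n$ children of $T$. When $n=1$, $\HH^0$ is the
counting measure.

We use the following standard facts about perimeter; see
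\cite[Chapter 3]{AFP}, in particular Theorems 3.59 and 3.61 for (P3).
\begin{description}
\item[(P1)] $P(F;\Omega)$ is countably subadditive in $F$ and lower
semicontinuous under local convergence in measure. It is the supremum of
$P(F;\Omega')$ over the open sets $\Omega'\Subset\Omega$, and it is at most
$\HH^{n-1}(\partial F\cap\Omega)$ if $F$ is polyhedral.
\item[(P2)] For every cube $Q$,
$\min\{|F\cap Q|,|Q\setminus F|\}\le C\,l(Q)P(F;\inte Q)$.
\item[(P3)] If $P(F;\Omega)<\infty$, then
$P(F;\Omega)=\HH^{n-1}(J(F)\cap\Omega)=\HH^{n-1}(\partial_*F\cap\Omega)$.
\end{description}
By (P3), condition \eqref{jump} means that $P(A;\Omega)=\infty$ and
$\HH^{n-1}(J(A)\cap\Omega)<\infty$.

\begin{lemma}\label{lem1}
\begin{description}
\item[(a)] If $x\in T$, then $j(T)\le n\Delta_4(x,l(T)/2)$.
\item[(b)] Suppose that $A$ is smooth at $x$, and let $T_k$ be cubes
containing $x$ with $l(T_{k+1})=l(T_k)/2$. Then $x\in E(A,\alpha)$ if and
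only if $D(T_k)\to\alpha$.
\end{description}
\end{lemma}

\begin{proof}
Any two children of $T$ are joined by at most $n$ steps between
consecutive children, and $D(T)$ is the mean of their densities. This
gives (a).

Let $l(T_{k+1})<h\le l(T_k)$. Both $T_k$ and $Q(x,h)$ lie in $Q(x,4h)$ and
have sidelength at least $h$. Given a positive integer $p$, split
$Q(x,4h)$ into cubes of sidelength $h/p$. Their densities differ by at most
$4np\,\Delta_{4p}(x,h/p)$. Each of $T_k$ and $Q(x,h)$ is a union of such
cubes, up to a fraction at most $2n/p$ of its volume. Hence
\[
|D(T_k)-D(Q(x,h))|\le 4n/p+4np\,\Delta_{4p}(x,h/p).
\]
Letting $h\to0$ and then $p\to\infty$ gives (b).
\end{proof}

The next lemma brings the density back to $\alpha$. It holds for any
measurable set.

\begin{lemma}\label{lem2}
Let $Q$ be a cube with $|X(Q)|<\beta/2$. There is a family
$\mathfrak R(Q)$ of nonoverlapping dyadic subcubes of $Q$, of total volume
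at least $|Q|/2$, such that every $S\in\mathfrak R(Q)$ satisfies
$|X(S)|\le j(S)$, and $|X(T)|\le2|X(Q)|$ for all dyadic $T$ with
$S\subset T\subset Q$.
\end{lemma}

\begin{proof}
If $|X(Q)|\le j(Q)$, take $\mathfrak R(Q)=\{Q\}$. Otherwise we may assume,
by symmetry, that $a=X(Q)>0$. Stop at the maximal dyadic subcubes $S$ for
which $X(S)\ge2a$ or $X(S)\le j(S)$. A dyadic cube $T$ which is not
contained in a stopping cube satisfies $j(T)<X(T)<2a$, so $X$ is positive
on $T$ and on its children. Since $0<\alpha<\alpha+2a<1$, the Lebesgue
density theorem shows that the stopping cubes cover almost all of $Q$.
Thus $a|Q|=\sum X(S)|S|$, and all the terms are positive. The stopping
cubes with $X(S)\ge2a$ therefore cover at most half of $Q$. Let
$\mathfrak R(Q)$ consist of the others.
\end{proof}

\subsection{Choice of the first cube}

In this subsection $\mathfrak B$ denotes a countable, possibly empty,
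family of open cubes with
$\|\mathfrak B\|=\sum_{B\in\mathfrak B}l(B)^{n-1}<\infty$. Write $3B$ for
the concentric open cube of sidelength $3l(B)$, and put
\[
U(\mathfrak B)=\bigcup_{B\in\mathfrak B}3B,\qquad
\theta_{\mathfrak B}(Q)=\frac1{l(Q)^{n-1}}
\sum_{B\in\mathfrak B,\ B\cap Q\ne\emptyset}l(B)^{n-1}.
\]
If $\theta_{\mathfrak B}(Q)<1$, every $B$ which meets $Q$ is smaller than
$Q$; when $n=1$ there is no such $B$.

\begin{lemma}\label{lem3}
Let $\Omega$ be open and let $\nu$ be a finite Borel measure on $\Omega$.
Assume that $P(A\setminus U(\mathfrak B);\Omega)=\infty$. Then for every
$\eta>0$ there is a cube $R\subset\Omega$ with $l(R)\le\eta$,
$D(R)=\alpha$ and
\[
\theta_{\mathfrak B}(R)+\nu(R)/l(R)^{n-1}\le\eta .
\]
\end{lemma}

\begin{proof}
Suppose that there is no such cube for some $\eta$. Fix an open set
$\Omega'\Subset\Omega$ and a small $h\le\eta$. Let $G_h$ be the union of
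the cubes of the grid of mesh $h$ whose density exceeds $\alpha$. Let
$U_h$ be the union of the finitely many cubes $3B$ with $B\in\mathfrak B$
and $l(B)>h$. Inside $\Omega'$, the boundary of $G_h\setminus U_h$ is
contained in the union of $\partial U_h$ and of the faces $\Gamma$ of the
grid which meet $\Omega'$, are not contained in $U_h$, and separate a cube
with $D>\alpha$ from a cube with $D\le\alpha$.

For each such $\Gamma$, slide one of these two cubes onto the other. By
continuity we find a cube $R_\Gamma\supset\Gamma$ of sidelength $h$ with
$D(R_\Gamma)=\alpha$. For small $h$ it lies in $\Omega$, and so
\begin{equation}\label{face}
\eta h^{n-1}<\nu(R_\Gamma)+
\sum_{B\cap R_\Gamma\ne\emptyset}l(B)^{n-1}.
\end{equation}
Every $B$ in this sum has $l(B)\le h$, since otherwise
$\Gamma\subset R_\Gamma\subset3B\subset U_h$. A point, or a cube of
sidelength at most $h$, meets at most $C$ of the cubes $R_\Gamma$. Adding
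\eqref{face} over $\Gamma$ we obtain
\[
P(G_h\setminus U_h;\Omega')\le
C\eta^{-1}\big(\nu(\Omega)+\|\mathfrak B\|\big)+C\|\mathfrak B\|.
\]
As $h\to0$, the sets $G_h\setminus U_h$ converge locally in measure to
$A\setminus U(\mathfrak B)$. The bound does not depend on $h$ or $\Omega'$,
so (P1) gives $P(A\setminus U(\mathfrak B);\Omega)<\infty$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem4}
There is $\gamma=\gamma(n)\in(0,1)$ with the following property. Let $Q$
be a cube with $0<D(Q)<1$. Assume that $\mathfrak B$ covers $J(A)\cap Q$,
that all its cubes meet $Q$, and that
$\theta_{\mathfrak B}(Q)\le\gamma\min\{D(Q),1-D(Q)\}$. Then
$P(A\setminus U(\mathfrak B);\inte Q)=\infty$.
\end{lemma}

\begin{proof}
Write $U=U(\mathfrak B)$, $\theta=\theta_{\mathfrak B}(Q)$ and
$F=A\setminus U$. Since $\theta<1$, we have $|U|\le C\theta|Q|$. Also
$P(U;\R^n)\le C\theta\, l(Q)^{n-1}$. Suppose that $P(F;\inte Q)<\infty$.

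Let $x\in J(F)\cap\inte Q$. Since $F$ has density $1/2$ at $x$, the open
set $U$ does not have density $1$ there. In particular $x\notin U$, and so
$x\notin J(A)$. But then $U$ does not have density $0$ at $x$ either, for
otherwise $A$ and $F$ would have the same blow-up at $x$. Hence
$x\in\partial_*U$, and (P3) gives
\[
P(F;\inte Q)\le\HH^{n-1}(\partial_*U)=P(U;\R^n)\le C\theta\,l(Q)^{n-1}.
\]
By (P2),
\[
\min\{D(Q),1-D(Q)\}\,|Q|\le\min\{|F\cap Q|,|Q\setminus F|\}+|U|
\le C\theta|Q|,
\]
which is false if $\gamma$ is small enough.
\end{proof}

Alternating these two lemmas converts pointwise information into an
estimate which holds on most subcubes of one cube.

\begin{proposition}\label{prop1}
Assume \eqref{jump}, and let $Z\subset\Omega$ have $\sigma$-finite
$\HH^{n-1}$ measure. Let $\rho_1,\rho_2,\dots$ be positive functions on
$(0,1]$. Suppose that for every $x\in\Omega\setminus Z$ and all
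sufficiently large $m$, depending on $x$, one has
\begin{equation}\label{point}
j(T)\le\rho_m(l(T))\quad\text{for every cube $T\ni x$ with } l(T)\le1/m .
\end{equation}
Let $\delta_1,\delta_2,\ldots\in(0,1]$. Then there are an index $m$, a cube
$R\subset\Omega$ with $D(R)=\alpha$ and $l(R)\le\delta_m$, and a family
$\mathfrak E$ of dyadic subcubes of $R$ such that:
\begin{description}
\item[(a)] $\sum_{T\in\mathfrak E}l(T)^{n-1}\le l(R)^{n-1}/8$.
\item[(b)] If a dyadic subcube $T$ of $R$ is not contained in a cube of
$\mathfrak E$ and $|X(T)|<\beta/2$, then $j(T)\le\rho_m(l(T))$.
\end{description}
\end{proposition}

\begin{proof}
Suppose that the conclusion fails. Write $Z=\bigcup_{m\ge1}Z_m$ with
$\HH^{n-1}(Z_m)<\infty$, and put $\tau=\min\{\gamma\beta/2,2^{-n}\}$. We
construct cubes $\Omega\supset S_0\supset S_1\supset\cdots$ and families
$\mathfrak B_m$ covering $J(A)\cap S_m$ such that
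\begin{equation}\label{ind}
|X(S_m)|<\beta/2,\qquad\theta_{\mathfrak B_m}(S_m)\le\tau .
\end{equation}
We will use that a set of $\HH^{n-1}$ measure at most $a$, where $a>0$, can
be covered by a family $\mathfrak B$ with $\|\mathfrak B\|\le Ca$.

Apply Lemma \ref{lem3} with the empty family, with $\nu$ the restriction of
$\HH^{n-1}$ to $J(A)\cap\Omega$, and with $\eta$ small. Call the resulting
cube $S_0$. A suitable covering $\mathfrak B_0$ of $J(A)\cap S_0$ then
satisfies \eqref{ind}.

Assume that $S_{m-1}$ and $\mathfrak B_{m-1}$ have been chosen. Let
$\mathfrak B$ consist of the cubes of $\mathfrak B_{m-1}$ which meet
$S_{m-1}$. By \eqref{ind} and Lemma \ref{lem4}, we may apply Lemma
\ref{lem3} in $\inte S_{m-1}$, with $\nu$ the restriction of $\HH^{n-1}$ to
$Z_m$. Taking $\eta$ small, we obtain a cube $R_m\subset S_{m-1}$ with
$D(R_m)=\alpha$ and $l(R_m)\le\min\{\delta_m,1/m\}$. Moreover, by adding to
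$\mathfrak B$ a suitable covering of $Z_m\cap R_m$, we obtain a family
$\mathfrak B_m$ with
\[
\theta_{\mathfrak B_m}(R_m)\le\frac{\tau}{8\cdot3^n}.
\]
Let $\mathfrak E$ be the family of maximal dyadic subcubes $T$ of $R_m$ with
$\theta_{\mathfrak B_m}(T)>\tau$. The parent of $T\in\mathfrak E$ has
$\theta_{\mathfrak B_m}\le2^{-n}$, so every $B\in\mathfrak B_m$ which meets
$T$ is smaller than $T$. A cube meets at most $3^n$ nonoverlapping cubes
larger than itself. Therefore
\[
\tau\sum_{T\in\mathfrak E}l(T)^{n-1}
\le\sum_{T\in\mathfrak E}\ \sum_{B\cap T\ne\emptyset}l(B)^{n-1}
\le3^n\theta_{\mathfrak B_m}(R_m)\,l(R_m)^{n-1}
\le\frac\tau8\,l(R_m)^{n-1}.
\]
Thus (a) holds for $R_m$ and $\mathfrak E$, and so (b) must fail. This
provides a cube $S_m\subset R_m$ which satisfies \eqref{ind} and
\begin{equation}\label{bad}
j(S_m)>\rho_m(l(S_m)).
\end{equation}

Let $x$ be the common point of the cubes $S_m$. If $x\in Z_i$ for some $i$,
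then $x$ lies in a cube $B\in\mathfrak B_i$. This cube meets every $S_m$,
so it belongs to $\mathfrak B_m$ for all $m\ge i$. Then \eqref{ind} gives
$(l(B)/l(S_m))^{n-1}\le\tau<1$, which is impossible for large $m$. Hence
$x\notin Z$, and \eqref{bad} contradicts \eqref{point}.
\end{proof}

\subsection{The dyadic construction and proof of Theorem \ref{th1}}

The following construction serves for both theorems.

\begin{proposition}\label{prop2}
Let $R$ be a cube such that $D(R)=\alpha$ and $N(A)\cap R$ has
$\sigma$-finite $\HH^{n-1}$ measure. Let $(\lambda_k)_{k\ge0}$ and
$(r_k)_{k\ge0}$ be positive nonincreasing sequences with
$\sum\lambda_k^2=\infty$ and $2\lambda_k\le r_k\le\beta/20$. Assume either
that $r_k\to0$ or that both sequences are constant.

Call a dyadic subcube $T$ of $R$ of generation $k$ \emph{good} if
$j(T)\le\lambda_k$. Suppose that $\mathfrak E$ is a family of dyadic
subcubes with $\sum_{T\in\mathfrak E}l(T)^{n-1}\le l(R)^{n-1}/8$, and that
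every dyadic subcube $T$ with $|X(T)|<\beta/2$ is good or is contained in a
cube of $\mathfrak E$.

Then there is a Borel probability measure $\mu$ on $R$ such that
$\mu(E(A,\alpha))\ge1/2$ and
\begin{equation}\label{frost}
\mu(F)\le C\,2^{-kn}\,4^{v_k/r_k^2},\qquad v_k=\sum_{i<k}\lambda_i^2,
\end{equation}
for every Borel set $F$ of diameter at most $2^{-k}l(R)$.
\end{proposition}

\begin{proof}
For $k\ge0$ let $k^*$ be the least integer with $v_{k^*}-v_k\ge r_k^2$.
Since $\lambda_i\le r_k/2$ for $i\ge k$, we have $k^*\ge k+4$ and
$v_{k^*}-v_k\le2r_k^2$.

We first attach to each dyadic subcube $Q$, of generation $k$ say, a family
$\mathfrak F(Q)$. A dyadic cube $T\subset Q$ of generation at most $k^*$ is
\emph{discarded} if $|X(T)-X(Q)|>2r_k$ and all the dyadic cubes $T'$ with
$T\subsetneq T'\subset Q$ are good. Consider the dyadic martingale $X-X(Q)$
on $Q$, stopped at generation $k^*$ or at the first cube which is not good.
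Its variance is at most $v_{k^*}-v_k\le2r_k^2$. By Kolmogorov's maximal
inequality, the discarded cubes cover at most half of $Q$.

Take the cubes $Q'\subset Q$ of generation $k^*$ which are not contained in
a discarded cube. If $|X(Q')|<\beta/2$, replace $Q'$ by the family
$\mathfrak R(Q')$ of Lemma \ref{lem2}. Otherwise keep $Q'$ itself. The
resulting family $\mathfrak F(Q)$ consists of nonoverlapping cubes of
generation at least $k^*$, with total volume at least $|Q|/4$.

Put $Q_0=R$ and, given $Q_m$, choose $Q_{m+1}\in\mathfrak F(Q_m)$ at random
with probability proportional to volume. Let $k_m$ be the generation of
$Q_m$. This chain determines a random branch
$T_0\supset T_1\supset\cdots$, where $T_k$ has generation $k$ and
$T_{k_m}=Q_m$. Let $x$ be the common point of these cubes and let $\mu$ be
its distribution.

Next we estimate $\mu$. Fix a cube $T$ of generation $k$. On the event
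$T_k=T$, the members $Q_0,\dots,Q_m$ of the chain which contain $T$ are
determined by $T$, and $Q_{m+1}\subset T$. So this event has probability at
most $4^{m+1}|T|/|R|$. Since $k_m\le k$ and $k_{i+1}\ge k_i^*$, we have
$4m\le k$ and $mr_k^2\le\sum_{i<m}r_{k_i}^2\le v_k$. Hence
\begin{equation}\label{prob}
\mathbb P(T_k=T)\le4\cdot2^{-kn}\min\{4^{v_k/r_k^2},\,2^{k/2}\}.
\end{equation}
A set of diameter at most $2^{-k}l(R)$ meets at most $3^n$ cubes of
generation $k$, so the first bound gives \eqref{frost}. The second bound
has two consequences. First, $\mu$ vanishes on sets of zero $\HH^{n-1/2}$
measure, so $A$ is almost surely smooth at $x$. Second, the branch passes
through a cube of $\mathfrak E$ with probability at most
\[
4\sum_{T\in\mathfrak E}(l(T)/l(R))^{n-1}\le1/2 .
\]
It remains to prove that $x\in E(A,\alpha)$ whenever the branch avoids
$\mathfrak E$ and $A$ is smooth at $x$.

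On such a branch, every cube with $|X|<\beta/2$ is good. We show by
induction that $Q_m$ is good and $|X(Q_m)|\le j(Q_m)$. This holds for $m=0$
because $X(R)=0$. Assume it for $m$ and write $k=k_m$. Let $k\le i\le k^*$,
and suppose that $T_k,\dots,T_{i-1}$ are good. As $T_i$ is not discarded,
\[
|X(T_i)|\le\lambda_k+2r_k\le3r_k<\beta/2,
\]
so $T_i$ is good too. This estimate therefore holds for all
$k\le i\le k^*$. In particular $Q_{m+1}\in\mathfrak R(T_{k^*})$. By Lemma
\ref{lem2}, $|X(Q_{m+1})|\le j(Q_{m+1})$ and
\begin{equation}\label{window}
\max_{k_m\le i\le k_{m+1}}|X(T_i)|
\le2\max_{k_m\le i\le k_m^*}|X(T_i)|\le6r_{k_m}<\beta/2 .
\end{equation}
Hence $Q_{m+1}$ is good, and the induction is complete.

If $r_k\to0$, then \eqref{window} gives $X(T_i)\to0$. If the sequences are
constant, then $L=k^*-k$ does not depend on $k$. Using
$|X(Q_m)|\le j(Q_m)$ we get
\[
\max_{k_m\le i\le k_m^*}|X(T_i)|\le(L+1)\sup_{i\ge k_m}j(T_i),
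\]
which tends to $0$ by Lemma \ref{lem1}(a). So \eqref{window} again gives
$X(T_i)\to0$. In both cases $x\in E(A,\alpha)$ by Lemma \ref{lem1}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Fix $0<\varepsilon\le\beta/40$. By Lemma \ref{lem1}(a), Proposition
\ref{prop1} applies with $Z=N(A)\cap\Omega$, $\rho_m\equiv\varepsilon$ and
$\delta_m=1$. Apply Proposition \ref{prop2} to the resulting cube
$R\subset\Omega$, with $\lambda_k=\varepsilon$ and $r_k=\beta/20$. Then
\eqref{frost} reads $\mu(F)\le C2^{-kd}$, where
$d=n-800\varepsilon^2/\beta^2$. The mass distribution principle gives
$\dim(E(A,\alpha)\cap\Omega)\ge d$. Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
In (a) we have $\HH^{n-1}(J(A))=0$, while $P(A;\R^n)>0$ by (P2). So Theorem
\ref{th1} applies. In (b) it applies when $P(A;\Omega)=\infty$. If
$P(A;\Omega)<\infty$, then $E(A,\alpha)\cap\Omega$ is contained in
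$\partial_*A\cap\Omega$, which has finite $\HH^{n-1}$ measure by (P3).
\end{proof}

\section{Hausdorff measures and sharpness}

\begin{proof}[Proof of Theorem \ref{th2}(a)]
Choose $\delta_m\le1/2$ with $m\omega(\delta_m)\le\beta/40$. By Lemma
\ref{lem1}(a), Proposition \ref{prop1} applies with
$Z=N_\omega(A)\cap\Omega$ and $\rho_m=m\omega$. Let $m$, $R$ and
$\mathfrak E$ be as in its conclusion. Put $l=l(R)$ and
$\lambda_k=m\omega(2^{-k}l)$. Since $\omega$ is nondecreasing, comparison
with the integral gives $\sum\lambda_k^2=\infty$ and
\[
v_k\le\frac{m^2}{\log2}\int_{2^{1-k}l}^{2l}\frac{\omega(u)^2}{u}\,du
\le2m^2s(t),\qquad 0<t\le2^{-k}l .
\]
Write $\varphi(t)=t^ne^{\Psi(t)}$. By \eqref{gauge}, $\Psi(t)\to\infty$,
and the numbers
\[
\varepsilon_k=\sup\{s(t)/\Psi(t):0<t\le2^{-k}l\}
\]
are well defined for large $k$ and decrease to $0$. Choose a nonincreasing
sequence $r_k\to0$ with $2\lambda_k\le r_k\le\beta/20$ and
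$\varepsilon_k/r_k^2\to0$. Let $\mu$ be the measure given by Proposition
\ref{prop2}. If $F$ has diameter $t\in(2^{-k-1}l,2^{-k}l]$ and $k$ is
large, then
\[
\mu(F)\le C\,l^{-n}t^n\exp\big(4m^2\varepsilon_kr_k^{-2}\Psi(t)\big)
=o(\varphi(t))\quad\text{as }t\to0,
\]
uniformly in $F$. Hence $\mu$ vanishes on every set of $\sigma$-finite
$\HH^\varphi$ measure. On the other hand,
$\mu(E(A,\alpha)\cap\Omega)\ge1/2$.
\end{proof}

The extremal set comes from a recursive construction in the spirit of
\cite{Ka,Hu}. The amplitudes are chosen so that no further regularity of
$\omega$ is needed.

\begin{proof}[Proof of Theorem \ref{th2}(b)]
Put $\omega_k=\omega(2^{-k})$, $c_0=\omega_0$ and
$c_k=\omega_k-\omega_{k-1}/2$ for $k\ge1$. Then $0\le c_k\le\omega_k$ and
$\sum_{i\le k}2^ic_i=2^k\omega_k$. The identity
$\omega_k=c_k+\omega_{k-1}/2$ and the triangle inequality in $\ell^2$ give
\begin{equation}\label{sumc}
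s(2^{-k})\le\sum_{i<k}\omega_i^2\le4\sum_{i<k}c_i^2 .
\end{equation}

Let $\kappa=\min\{1/24,1/\omega_0\}$. We define continuous functions
$u_k:\R\to[0,1]$, starting with $u_0\equiv1/2$. On each dyadic interval
$I=[y,y+2^{-k}]$ put
\[
u_{k+1}(x)=u_k(x)\pm\kappa c_ka_I\sin\big(2\pi2^k(x-y)\big),\qquad
a_I=\min_I\min\{u_k,1-u_k\}.
\]
Take the sign $+$ if the mean of $u_k$ on the left half of $I$ is at least
its mean on $I$, and $-$ otherwise. Since $\kappa c_k\le1$, the function
$u_{k+1}$ takes values in $[0,1]$. Since $a_I\le1/2$, the Lipschitz
constant of $u_k$ is at most
$\pi\kappa\sum_{i<k}2^ic_i\le\pi\kappa2^k\omega_k$.

Let $M(I)$ be the mean of $u_k$ on a dyadic interval $I$ of length
$2^{-k}$. Then $M$ is a bounded dyadic martingale. It converges almost
everywhere to a function $u$ whose mean on each such $I$ is $M(I)$. By the
choice of signs, the two halves $I_\pm$ of $I$ satisfy
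\begin{equation}\label{incr}
|M(I_\pm)-M(I)|\ge\frac2\pi\kappa c_ka_I
\ge\frac2\pi\kappa c_k\big(\min\{M(I),1-M(I)\}-\pi\kappa\omega_k\big).
\end{equation}
The increments of a bounded martingale are square summable almost
everywhere, whereas $\sum c_k^2=\infty$ by \eqref{sumc}. So \eqref{incr}
forces $u\in\{0,1\}$ almost everywhere. Let $A_1=\{u=1\}$ and
$A=A_1\times\R^{n-1}$. This set is nontrivial because $M([0,1])=1/2$.

Let us check that $A_1$, and hence $A$, is $\omega$-smooth. Let $V$ be an
interval of length $h\in(2^{-k-1},2^{-k}]$. For $i\ge k$ we have
$|\int_V(u_{i+1}-u_i)|\le\kappa\omega_k2^{-i}$. Also
$\int_Vu_i\to\int_Vu$, since $u_i$ and $u$ are bounded and have the same
integrals on the dyadic intervals of length $2^{-i}$. Thus the means of $u$
and $u_k$ on $V$ differ by at most $4\kappa\omega_k$. The means of $u_k$ on
two consecutive intervals of length $h$ differ by at most
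$\pi\kappa\omega_k$. So the densities of $A_1$ in these intervals differ by
at most $12\kappa\omega_k\le24\kappa\omega(h)\le\omega(h)$.

Now let $\varphi$ be a gauge which does not satisfy \eqref{gauge}. There
are $b>0$ and $t_p\to0$ with $\varphi(t_p)\le t_p^ne^{bs(t_p)}$. Fix
$0<\alpha<1$, put $\beta=\min\{\alpha,1-\alpha\}$, and choose
$0<r\le\beta/8$ so small that
\[
q:=\frac{\kappa^2\beta^2}{4\pi^2r^2}\ge4(b+1).
\]
Let $I_0$ be a dyadic interval of length $2^{-k_0}$, where
$\omega_{k_0}\le r$. For $k\ge k_0$ let $\mathfrak V_k$ be the family of
dyadic intervals $I\subset I_0$ of length $2^{-k}$ such that
$|M(I')-\alpha|\le r$ for all dyadic $I'$ with $I\subset I'\subset I_0$.
Let $V_k$ be their union.

For $I\in\mathfrak V_k$, smoothness and \eqref{incr} give
$\kappa\beta c_k/\pi\le|M(I_\pm)-M(I)|\le r$. Consider
$g(I)=4r^2-(M(I)-\alpha)^2$. For $I\in\mathfrak V_k$ we then have
$3r^2\le g(I)\le4r^2$, $g(I_\pm)\ge0$ and
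\[
\frac{g(I_+)+g(I_-)}2=g(I)-|M(I_+)-M(I)|^2\le g(I)\,e^{-qc_k^2}.
\]
Hence $\sum_{I\in\mathfrak V_k}g(I)|I|$ is multiplied by at most
$e^{-qc_k^2}$ when $k$ increases by one. By \eqref{sumc},
\[
|V_k|\le C'e^{-(b+1)s(2^{-k})},
\]
with $C'$ independent of $k$.

Given a large $p$, take $k$ with $\sqrt n\,2^{-k}\le t_p<\sqrt n\,2^{1-k}$.
The set $V_k\times[0,1]^{n-1}$ is the union of $2^{kn}|V_k|$ cubes of
diameter at most $t_p$, and
\[
2^{kn}|V_k|\,\varphi(t_p)\le(2\sqrt n)^nC'e^{-s(t_p)}\longrightarrow0 .
\]
Therefore $(\bigcap_kV_k)\times\R^{n-1}$ has zero $\HH^\varphi$ measure. By
Lemma \ref{lem1}(b), as $I_0$ varies these countably many sets cover
$E(A,\alpha')$ for every $\alpha'\in(\alpha-r,\alpha+r)$. Countably many
such intervals cover $(0,1)$, and the proof is complete.
\end{proof}

\begin{remark}\label{rem1}
The assumptions on $\omega$ cost nothing. A nontrivial $\omega$-smooth set
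has arbitrarily small cubes $R$ with $D(R)=1/2$. Orthogonality of the
martingale increments in $R$ gives
$1/4\le n^2\sum_{k\ge1}\omega(2^{-k}l(R))^2$, which forces
$s(0^+)=\infty$. Also, let $\omega_A(t)$ be the supremum of $|D(Q)-D(Q')|$
over consecutive cubes of sidelength at most $t$. Subdividing the cubes
gives $\omega_A(pt)\le p\,\omega_A(t)$ for positive integers $p$. So for a
nontrivial smooth set, $\sup_{0<u\le1}\omega_A(u)\min\{1,t/u\}$ is a
modulus lying between $\omega_A$ and $2\omega_A$.
\end{remark}

We finish by showing that the exceptional set in Theorem \ref{th1} cannot
be any larger in the scale of Hausdorff measures.

\begin{proposition}\label{prop3}
Let $\psi$ be a gauge with $\liminf_{t\to0}\psi(t)/t^{n-1}=0$. There is a
nontrivial set $A\subset\R^n$ such that $J(A)=\emptyset$,
$\HH^\psi(N(A))=0$ and $\dim E(A,\alpha)\le n-1$ for all $0<\alpha<1$.
\end{proposition}

\begin{proof}
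Choose $d_1=1$ and $0<d_{k+1}\le9^{-k}d_k$ with
$\psi(\sqrt n\,d_{k+1})\le9^{-k}d_{k+1}^{n-1}$. Starting from
$\Sigma_0=\{0\}$ and $F_0=[0,\infty)$, put
\[
\Sigma_k=\Sigma_{k-1}+\{-d_k,0,d_k\},\qquad
F_k=F_{k-1}\,\triangle\bigcup_{y\in\Sigma_{k-1}}(y-d_k,y+d_k).
\]
The jump points of $F_k$ are the $3^k$ points of $\Sigma_k$. The sets $F_k$
converge in measure to a nontrivial set $F$, and
\[
|F\triangle F_k|\le\sum_{i\ge k}2\cdot3^id_{i+1}\le3^{1-k}d_k .
\]
Let $\Sigma$ be the closure of $\bigcup\Sigma_k$. Near any point outside
$\Sigma$, either $F$ or its complement is null.

If $x\in\Sigma$ and $k\ge2$, there is $y\in\Sigma_{k-1}$ with
$|x-y|\le2d_k$. Split $[y-2d_k,y+2d_k]$ into four intervals of length
$d_k$. The densities of $F_k$ in them are alternately $0$ and $1$, and
those of $F$ differ from them by at most $3^{1-k}$. So the blow-ups of $F$
at $x$ do not converge to a half-line. Hence $J(F)=\emptyset$.

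The set $A=F\times\R^{n-1}$ has no jump points either, and both $N(A)$ and
$E(A,\alpha)$ are contained in $\Sigma\times\R^{n-1}$. For each $k$, the
set $\Sigma\times[0,1]^{n-1}$ can be covered by $C3^kd_{k+1}^{1-n}$ cubes
of sidelength $d_{k+1}$. By the choice of $d_{k+1}$, it has zero $\HH^\psi$
measure. Since $d_{k+1}\le9^{-k(k+1)/2}$, it also has dimension at most
$n-1$.
\end{proof}

\end{document}
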